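\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ls}{\operatorname{LS}(\K)}
\newcommand{\han}{\beth_{(2^{\ls})^+}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gs}{\operatorname{gS}}
\newcommand{\E}{\mathrel{E}}

\title[Hanf numbers for stability and the order property]{Hanf numbers for stability and the order property in AECs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48. Secondary 03C45, 03C55}
\keywords{Abstract elementary classes; first stability cardinal; order property; tameness; Hanf number}

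\begin{document}

\begin{abstract}
We give a short proof of Leung's theorem that, among stable abstract elementary classes (AECs), the Hanf numbers for the length of the order property and for stability are at least $\han$. For each infinite $\alpha<(2^\lambda)^+$, three axioms define a class with L\"owenheim--Skolem number $\lambda$ whose first stability cardinal is $\beth_\alpha(\lambda)$ and in which single elements witness the order property of length $\beth_\alpha(\lambda)$. Like the original examples, these classes are $(<\aleph_0)$-tame, have joint embedding and no maximal model, and fail amalgamation. The proof of the lower bounds uses no result of stability theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Without compactness, an order can be very long and still fail to extend to arbitrary length. Shelah \cite{Sh72} proved that for $L_{\lambda^+,\omega}$ this cannot happen once the length reaches $\beth_{(2^\lambda)^+}$, and Grossberg and Shelah \cite{GS} gave $\beth_{\lambda^+}$ as a lower bound for the threshold. In abstract elementary classes (AECs), where Galois types take the place of formulas, the corresponding upper bound is $\han$ \cite{Sh99}. Vasey \cite[Theorem 4.13]{Va16} showed that the same cardinal bounds the first stability cardinal of a stable $\ls$-tame AEC with amalgamation.

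Leung \cite[Proposition 4.1, Corollaries 6.8 and 6.10]{Le} proved that, if amalgamation is not assumed, $\han$ is a lower bound for both Hanf numbers. He starts from an auxiliary AEC of well-orderings and builds on it a three-sorted class of ranked, lexicographically ordered sets. Joint embedding comes from one maximal structure for the first two sorts. Since the lexicographic order is ill-founded, it gives only a variant of the order property. The order property itself is then deduced from instability, through Galois Morleyization and a stability theorem of Shelah. A later remark \cite[Remark 6.9]{Le} extracts from that argument an explicit witness made of pairs.

We reprove the theorem by allowing a model to be an \emph{arbitrary disjoint union of blocks of bounded size}. Joint embedding and the absence of maximal models are then immediate, and stability holds because different blocks do not interact. The blocks need not fit into one maximal structure, so no canonical order or canonical choice of witnesses is required. In particular a block may carry any linear order at all, and a well-ordering gives the order property at once.

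The way we bound the size of a block is not new. Using the cumulative hierarchy for lower bounds on Hanf numbers goes back to Morley \cite{Mo}, and reaching all ordinals below $(2^\lambda)^+$ with $\lambda$ unary predicates is due to Shelah \cite{Sh70}, \cite[VII.5]{Sh90}. Leung's construction uses both ideas, and from it we also keep a function that picks a point in the symmetric difference of two sets. Tameness comes from an observation of Boney, whose short proof we include.

In Section 2, we fix notation and prove Boney's observation. In Section 3, we recall the order property and Shelah's upper bound, which serves only to show that the lower bound for the order property is exact. In Section 4, we construct the examples (Theorem \ref{main}) and read off the Hanf numbers (Corollary \ref{hanf}).

\section{Preliminaries}

For background on AECs see \cite[Chapter 4]{Ba}. As usual, $\ls$ is required to be infinite and at least the size of the language. We write $AP$, $JEP$ and $NMM$ for amalgamation, joint embedding and no maximal model. We use the same letter for a structure and its universe, and $\langle X\rangle$ is the substructure generated by $X$.

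Consider triples $(a,A,M)$ with $M\in\K$, $A\subseteq M$ and $a$ a tuple from $M$. Identify $(a,A,M)$ with $(h(a),A,N)$ whenever $h:M\to N$ is a $\K$-embedding fixing $A$ pointwise. The \emph{Galois type} $\gtp(a/A;M)$ is the class of $(a,A,M)$ under the equivalence relation so generated. We write $\gs(A;M)$ and $\gs^{<\omega}(A;M)$ for the sets of Galois types over $A$ of elements, respectively finite tuples, of $M$.

As in \cite{Va16,Le}, $\K$ is \emph{stable in $\mu$} if $|\gs(A;M)|\leq\mu$ whenever $A\subseteq M\in\K$ and $|A|\leq\mu$. It is \emph{stable} if this holds for some $\mu\geq\ls$, and the least such $\mu$ is the \emph{first stability cardinal}. Using $\gs^{<\omega}$ instead defines \emph{$(<\omega)$-stability}. Remark \ref{global} treats the other common definition. The class is \emph{$(<\aleph_0)$-tame} if distinct Galois types over a set always have distinct restrictions to some finite subset.

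The following is due to Boney; see \cite[Theorem 3.7]{Va17} and \cite[Fact 2.7]{MV}.

\begin{lemma}\label{universal}
Let $\K$ be a class of $L$-structures closed under isomorphisms, substructures and unions of chains. Ordered by substructure, $\K$ is an AEC with $\ls=|L|+\aleph_0$. Two tuples have the same Galois type over $A$ if and only if they have the same quantifier-free type over $A$. In particular, $\K$ is $(<\aleph_0)$-tame.
\end{lemma}

\begin{proof}
The AEC axioms are immediate, with $\langle X\rangle$ witnessing the L\"owenheim--Skolem axiom. Embeddings preserve quantifier-free formulas, so the Galois type determines the quantifier-free type. Conversely, let $a$ in $M$ and $b$ in $N$ have the same quantifier-free type over $A$, and put $M_0=\langle Aa\rangle\subseteq M$. Then $M_0\in\K$, and there is an embedding $M_0\to N$ that fixes $A$ and sends $a$ to $b$. Hence
\[
\gtp(a/A;M)=\gtp(a/A;M_0)=\gtp(b/A;N).
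\]
Tameness follows because a formula has finitely many parameters.
\end{proof}

\section{Stability and the order property}

\begin{definition}[\cite{Sh99,Va16,Le}]\label{op}
Let $1\leq n<\omega$. An AEC $\K$ has the \emph{$n$-order property of length $\mu$} if some $M\in\K$ contains $n$-tuples $a_i$, $i<\mu$, such that
\[
\gtp(a_ia_j/\emptyset;M)\neq\gtp(a_la_k/\emptyset;M)\qquad\text{whenever } i<j \text{ and } k<l.
\]
It has the \emph{order property of length $\mu$} if this holds for some $n$. Leung's \emph{order property*} is the weaker notion in which the index set may be any linear order of cardinality $\mu$.
\end{definition}

The upper bound is Shelah's \cite[Section 4]{Sh99}. The form below combines \cite[Facts 4.5 and 4.9]{Va16}. It is not used in the proof of Theorem \ref{main}.

\begin{fact}\label{upper}
Let $\K$ be an AEC and $1\leq n<\omega$. If $\K$ has the $n$-order property of every length below $\han$, then $\K$ is not $(<\omega)$-stable in any $\mu\geq\ls$.
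\end{fact}

\section{Lower bound for stability and the order property}

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal, let $\omega\leq\alpha<(2^\lambda)^+$, and put $\kappa=\beth_\alpha(\lambda)$. There is an AEC $\K$ with $\ls=\lambda$ such that:
\begin{enumerate}
\item $\K$ is $(<\aleph_0)$-tame and has $JEP$ and $NMM$.
\item $\K$ has the $1$-order property of length $\kappa$.
\item $\K$ is unstable in every $\mu$ with $\lambda\leq\mu<\kappa$.
\item $\K$ is $(<\omega)$-stable in every $\mu\geq\kappa$.
\item $\K$ does not have $AP$.
\end{enumerate}
\end{theorem}

We define $\K$ first and give the proof after Lemma \ref{bound}.

Let $\langle V_\xi:\xi\in\mathrm{Ord}\rangle$ be the cumulative hierarchy. Since $|V_\xi|$ is continuous in $\xi$, for every infinite cardinal $\mu$ there is $\xi\geq\omega$ with
\begin{equation}\label{jump}
|V_\xi|\leq\mu<|V_{\xi+1}|.
\end{equation}
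Take this $\xi$ for $\mu=\lambda$ and put $\gamma=\xi+\alpha$. Then $\gamma<(2^\lambda)^+$, because $\xi\subseteq V_\xi$. Also $|V_\gamma|=\kappa$, because $1+\alpha=\alpha$ gives
\[
|V_\gamma|=\beth_\alpha(|V_\xi|)\leq\beth_\alpha(\lambda)\leq\beth_\alpha(|V_{\xi+1}|)=|V_\gamma|.
\]
Fix a surjection $\rho:\mathcal P(\lambda)\to\gamma$.

\begin{definition}\label{class}
The language $L$ consists of binary relations $\lhd$ and $E$, a binary function $d$, and unary predicates $P_i$ for $i<\lambda$. For elements $x,y$ of an $L$-structure, put
\[
r(x)=\rho(\{i<\lambda:P_i(x)\}),
\]
and write $x\sim y$ if $x\lhd y$, $x=y$ or $y\lhd x$. Let $\K$ be the class of $L$-structures satisfying the following axioms, ordered by substructure.
\begin{enumerate}
\item[(A1)] $\lhd$ is a strict partial order and $\sim$ is an equivalence relation.
\item[(A2)] If $x\E y$, then $x\sim y$ and $r(x)<r(y)$.
\item[(A3)] If $x\sim y$ and $x\neq y$, then exactly one of $d(x,y)\E x$ and $d(x,y)\E y$ holds. For all other pairs, $d(x,y)=x$.
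\end{enumerate}
The $\sim$-classes of a model are its \emph{blocks}.
\end{definition}

By (A2) and (A3) we always have $d(x,y)\sim x$. Thus any union of blocks is closed under $d$.

\begin{lemma}\label{bound}
Every block has at most $\kappa$ elements.
\end{lemma}

\begin{proof}
On a block $B$, the relation $E$ is well-founded by (A2) and extensional by (A3). So the Mostowski collapse $\pi(y)=\{\pi(x):x\E y\}$ is injective on $B$. By (A2) and induction on $r(y)$, we have $\pi(y)\subseteq V_{r(y)}$. As $r(y)<\gamma$, this shows that $\pi$ maps $B$ into $V_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each axiom is a condition on the quantifier-free types of triples. Hence $\K$ is closed under isomorphisms, substructures and unions of chains. By Lemma \ref{universal}, it is a $(<\aleph_0)$-tame AEC with $\ls=\lambda$, and its Galois types are the quantifier-free types.

We need just one particular model $W$. Its universe is $V_\gamma$, the relation $E$ is membership, and $\lhd$ is any well-ordering of $V_\gamma$ of type $\kappa$. As $\rho$ is onto, we can interpret the $P_i$ so that $r(x)$ is the set-theoretic rank of $x$. Put $d(x,x)=x$, and for $x\neq y$ let $d(x,y)$ be any element of the symmetric difference of $x$ and $y$. Then $W\in\K$, and $W$ is a single block.

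\smallskip
(1) Given $M,N\in\K$, take the union of disjoint copies of them. Let no relation hold between the two copies, and put $d(x,y)=x$ when $x$ and $y$ lie in different copies. The result $M\oplus N$ satisfies (A1)--(A3). This gives $JEP$, and taking $N=W$ gives $NMM$.

\smallskip
(2) Let $\langle a_i:i<\kappa\rangle$ be the $\lhd$-increasing enumeration of $W$. If $i<j$ and $k<l$, then the formula $x\lhd y$ holds of $(a_i,a_j)$ and fails of $(a_l,a_k)$.

\smallskip
(3) Given $\mu$, take $\xi$ as in \eqref{jump}. Since $\mu<|V_\gamma|$, we have $\xi<\gamma$, so $W$ contains every subset of $V_\xi$. Distinct subsets are separated by a formula $c\E x$ with $c\in V_\xi$. Therefore $|\gs(V_\xi;W)|\geq|V_{\xi+1}|>\mu\geq|V_\xi|$.

\smallskip
(4) Let $A\subseteq M\in\K$ with $|A|\leq\mu$, and let $C$ be the union of the blocks that meet $A$. By Lemma \ref{bound}, $|C|\leq\mu\cdot\kappa=\mu$. Up to the order of its coordinates, a finite tuple from $M$ has the form $bc$, with $b$ from $C$ and $c$ from $M\setminus C$. We claim that its type over $A$ is determined by $b$ and the quantifier-free type of $c$ over $\emptyset$.

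Indeed, let $c'$ from $M\setminus C$ have the same quantifier-free type as $c$. There is an isomorphism $h:\langle c\rangle\to\langle c'\rangle$ with $h(c)=c'$, and both substructures lie in $M\setminus C$. No relation holds between $C$ and $M\setminus C$, and $d$ is the first projection on mixed pairs. So $\mathrm{id}_C\cup h$ is an isomorphism between substructures of $M$. It fixes $A$ and sends $bc$ to $bc'$, which proves the claim.

There are at most $\mu$ choices for $b$, and at most $2^\lambda\leq\kappa$ quantifier-free types of finite tuples over $\emptyset$. Hence $|\gs^{<\omega}(A;M)|\leq\mu$.

\smallskip
(5) Let $M_1$ be the substructure of $W$ on $\{0,1\}=\{\emptyset,\{\emptyset\}\}$, and let $M_2\in\K$ be $M_1$ with $\lhd$ reversed. They have a common substructure $M_0$ on $\{1\}$. In an amalgam over $M_0$, both images of $0$ would lie in the block of $1$ and have $r=0$. By (A2) neither has an $E$-predecessor, so by (A3) they are equal. But one is $\lhd$-below $1$ and the other is $\lhd$-above it, a contradiction. The same argument applies to the models $M_\ell\oplus N$ for any $N\in\K$, so $AP$ fails in every infinite cardinal.
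\end{proof}

\begin{remark}\label{global}
Stability in $\mu$ is often defined by counting the types over a model $M$ of size $\mu$ that are realized in any extension of $M$. The lower bounds hold for this definition too. For (3), enlarge $V_\xi$ to a substructure of $W$ of size $\mu$. Item (4) holds for all $\mu\geq2^\kappa$, as follows. Let $a$ be a finite tuple from $N\supseteq M$, and let $D$ be the union of the blocks of $N$ that meet $a$. The substructure $M\cup D$ is $(M\setminus D)\oplus D$, so $\gtp(a/M;N)$ is determined by $M\cap D$ and the isomorphism type of $(D,a)$ over $M\cap D$. The former is a finite union of blocks of $M$, which leaves at most $\mu$ possibilities. For the latter there are at most $2^\kappa$, since $|D|\leq\kappa$.
\end{remark}

\begin{corollary}\label{hanf}
Let $\lambda$ be an infinite cardinal and $H=\beth_{(2^\lambda)^+}$. Among AECs with L\"owenheim--Skolem number $\lambda$:
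\begin{enumerate}
\item The Hanf number for the length of the order property is exactly $H$. That is, every $(<\omega)$-stable class fails the order property of some length below $H$, and no smaller cardinal can replace $H$.
\item The same holds for the order property*.
\item The Hanf number for stability is at least $H$. That is, the first stability cardinals of stable classes are unbounded below $H$.
\end{enumerate}
All three lower bounds are witnessed by $(<\aleph_0)$-tame classes with $JEP$ and $NMM$.
\end{corollary}

\begin{proof}
The cardinals $\beth_\alpha(\lambda)$ for $\omega\leq\alpha<(2^\lambda)^+$ are cofinal in $H$, so Theorem \ref{main} gives the three lower bounds.

For the upper bounds, let $\K$ be $(<\omega)$-stable. By Fact \ref{upper}, for each $n$ it fails the $n$-order property of some infinite length $\chi_n<H$. As $H$ has uncountable cofinality, $\chi=\sup_n\chi_n<H$, and $\K$ fails the order property of length $\chi$. By the Erd\H{o}s--Rado theorem $(2^\chi)^+\to(\chi^+)^2_2$, a linear order of size $(2^\chi)^+$ has a subset of size $\chi^+$ that is well-ordered or conversely well-ordered. The condition in Definition \ref{op} is unchanged when the index order is reversed. So $\K$ also fails the order property* of length $(2^\chi)^+<H$.
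\end{proof}

Leung \cite{Le} asks whether these bounds can be lowered for classes with $AP$. In view of Theorem \ref{main}(5), our examples do not decide this question.

\begin{thebibliography}{MV18}

\bibitem[Ba09]{Ba} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem[GS98]{GS} R. Grossberg and S. Shelah, \emph{On Hanf numbers of the infinitary order property}, arXiv:math/9809196.

\bibitem[Le21]{Le} S. Leung, \emph{Hanf number of the first stability cardinal in AECs}, arXiv:2108.00565. Statement numbers refer to the arXiv version.

\bibitem[MV18]{MV} M. Mazari-Armida and S. Vasey, \emph{Universal classes near $\aleph_1$}, Journal of Symbolic Logic 83 (2018); arXiv:1712.02880.

\bibitem[Mo65]{Mo} M. Morley, \emph{Omitting classes of elements}, in: The Theory of Models, North-Holland, 1965, 265--273.

\bibitem[Sh70]{Sh70} S. Shelah, \emph{A note on Hanf numbers}, Pacific Journal of Mathematics 34 (1970), 541--545.

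\bibitem[Sh72]{Sh72} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific Journal of Mathematics 41 (1972), 247--261.

\bibitem[Sh90]{Sh90} S. Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models}, second edition, North-Holland, 1990.

\bibitem[Sh99]{Sh99} S. Shelah, \emph{Categoricity for abstract classes with amalgamation}, Annals of Pure and Applied Logic 98 (1999), 261--294.

\bibitem[Va16]{Va16} S. Vasey, \emph{Infinitary stability theory}, Archive for Mathematical Logic 55 (2016), 567--592; arXiv:1412.3313.

\bibitem[Va17]{Va17} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Annals of Pure and Applied Logic 168 (2017), 1609--1642; arXiv:1506.07024.

\end{thebibliography}

\end{document}
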